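\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\newcommand\Mo[1]{\overline{M}_{0,#1}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{A short proof that $\Aut(\Mo{n})=S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The moduli space $\Mo{n}$ of stable $n$-pointed rational curves comes with
two obvious kinds of morphisms: one can relabel the markings, and one can
forget some of them. Bruno and Mella showed in \cite{BM} that these account
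for all fibrations between such spaces, and in particular for all
automorphisms when $n\geq5$. The purpose of this note is to give a short
proof of their results. The most general one is the following; forgetful
maps are defined in Definition \ref{def:forg}.

\begin{theoremn}\label{A}
Every dominant morphism $\Mo{n}\to\Mo{r_1}\times\dots\times\Mo{r_h}$ whose
fibers are connected is forgetful.
\end{theoremn}

Almost all of the difficulty lies in the case of pencils.

\begin{theoremn}\label{B}
Every non constant morphism $f:\Mo{n}\to\P^1$ is a rational function of the
cross-ratio of four of the markings. If its fibers are connected, then $f$
is forgetful.
\end{theoremn}

To prove this we choose two markings on which $f$ depends, let them move,
and freeze the others. The resulting surface is $\P^1\times\P^1$ blown up at
$n-2$ points of the diagonal. If the pencil has bidegree $(a,b)$ there, with
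$a\le b$, and multiplicities $m_k$, then
$$2ab=\sum m_k^2\le a\sum m_k\le a(a+b)\le 2ab.$$
Equality forces exactly two of the $m_k$ to be non zero. This singles out
two more markings, and on the surface $f$ is a function of the cross-ratio
of the four. Restriction to one boundary divisor shows that this function
does not depend on the frozen markings.

Theorem \ref{A} then follows by pulling back cross-ratios. Applied to an
isomorphism, it gives the main result with no further computation.

\begin{theoremn}\label{C}
For $n\geq 5$, relabelling the markings gives an isomorphism
$S_n\cong\Aut(\Mo{n})$.
\end{theoremn}

We know of two earlier proofs of Theorem \ref{B}, both contained in
\cite{BM} and both by induction on $n$. The first studies base loci of
pencils in Kapranov's model \cite{Ka}, using Cremona transformations and a
separate argument for $n=6$. The second, due to M\textsuperscript{c}Kernan
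and Tevelev, takes the cases $n\le 6$ as given. It combines a case analysis
on the boundary with the toric geometry of the Losev--Manin space. The proof
below has no induction and treats all $n\geq5$ alike. It uses only the
universal curve, the product structure of the boundary, and intersection
numbers on surfaces. It also works in every characteristic, see Remark
\ref{rem:char}. In positive characteristic Theorem \ref{C} was obtained by
Fantechi and Massarenti \cite{FM}, who lift automorphisms to characteristic
zero and apply \cite{BM}.

Several ideas are borrowed. The plan of classifying pencils first comes from
\cite{BM}, as does the use of a boundary section to descend a morphism. The
displayed estimate is modelled on Noether's classical inequality for plane
Cremona maps. The use of cross-ratios whose quotients are again cross-ratios
is taken from Lin's work on configuration spaces \cite{Li}, and the proof of
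Theorem \ref{thm:forg} is a variant of his description of such collections.
What we believe to be new is the reduction of Theorem \ref{B} to Lemma
\ref{lem:key}. No result of \cite{BM}, \cite{FM} or \cite{Li} is assumed.

\section{Preliminaries}

The ground field is $\mathbb{C}$, and $n\geq4$. We use the following
foundational facts, see \cite{Kn} and \cite[\S1]{Ke}.

The fine moduli space $\Mo{n}$ is a smooth irreducible projective variety of
dimension $n-3$. Its dense open subset $M_{0,n}$ parametrizes $n$-tuples
$(z_1,\dots,z_n)$ of distinct points of $\P^1$ modulo $\PGL_2$. Forgetting
the $i$-th marking and stabilizing defines a morphism
$\phi_i:\Mo{n}\to\Mo{n-1}$. This is the universal curve, so it is flat and
surjective with connected fibers.

The complement of $M_{0,n}$ is the union of irreducible divisors
$E_I=E_{I^*}$, one for each unordered partition
$\{1,\dots,n\}=I\sqcup I^*$ with $|I|,|I^*|\geq 2$. Gluing two curves along
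an extra marking $\bullet$ gives an isomorphism
$$\Mo{I\cup\{\bullet\}}\times\Mo{I^*\cup\{\bullet\}}\cong E_I.$$

\begin{definition}\label{def:forg}
Let $4\le r\le n$. A morphism $\Mo{n}\to\Mo{r}$ is \emph{forgetful} if, for
some injection $\sigma:\{1,\dots,r\}\to\{1,\dots,n\}$, it sends
$(C;q_1,\dots,q_n)$ to the stabilization of
$(C;q_{\sigma(1)},\dots,q_{\sigma(r)})$. For $r=4$ only, we also allow
composition with any automorphism of $\Mo{4}\cong\P^1$, as one must for
Theorem \ref{B} to hold. A morphism to a product is forgetful if all its
components are.
\end{definition}

For distinct indices $i,j,k,l$, the \emph{cross-ratio}
$$[i,j,k,l]=\frac{(z_i-z_k)(z_j-z_l)}{(z_i-z_l)(z_j-z_k)}$$
is the position of $z_l$ in the coordinate for which
$(z_i,z_j,z_k)=(\infty,0,1)$. Its \emph{support} is $\{i,j,k,l\}$. It
extends to a forgetful morphism $\Mo{n}\to\Mo{4}\cong\P^1$, under which
$0,1,\infty$ are the boundary points of $\Mo{4}$.

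Put $x_j=[1,2,3,j]$ for $j\geq4$, and let $\Gamma\cong S_3$ be the
stabilizer of $\{0,1,\infty\}$ in $\PGL_2$. We record three elementary
properties.
\begin{itemize}
\item[(C1)] The functions $x_4,\dots,x_n$ identify $M_{0,n}$ with the set of
$(n-3)$-tuples of distinct points of $\P^1\setminus\{0,1,\infty\}$. No
cross-ratio takes the value $0$, $1$ or $\infty$ on $M_{0,n}$.
\item[(C2)] For $j\neq k$ we have $x_j/x_k=[1,2,k,j]$.
\item[(C3)] The cross-ratios with support $\{1,2,3,j\}$ are the six
functions $\gamma(x_j)$, with $\gamma\in\Gamma$. They arise from $[1,2,3,j]$
by permuting $1,2,3$.
\end{itemize}

\begin{lemma}\label{lem:red}
Let $\lambda$ be a cross-ratio on $\Mo{n}$, with $n\geq5$. The set
$\lambda^{-1}(t)$ is reducible if and only if $t\in\{0,1,\infty\}$.
\end{lemma}
\begin{proof}
We may take $\lambda=x_4$. The fiber over the boundary point $ij|kl$ of
$\Mo{4}$ contains the divisors $E_{\{i,j\}}$ and $E_{\{k,l\}}$. These are
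distinct because $n\geq5$, so the fiber is reducible.

Any other fiber has pure codimension one, and by (C1) it meets $M_{0,n}$ in
an irreducible set. It remains to see that it contains no $E_I$. Each $E_I$
contains a curve all of whose components have exactly three special points.
Forgetful maps preserve this property, so $\lambda$ sends such a curve to
$0$, $1$ or $\infty$.
\end{proof}

\section{Surfaces with two moving markings}\label{sec:surf}

Let $n\geq5$ and let $\pi:\Mo{n}\to\Mo{n-2}$ forget the markings $1$ and
$2$. For a point $p=(p_3,\dots,p_n)$ of $M_{0,n-2}$, put $S_p=\pi^{-1}(p)$.
The following is a special case of Knudsen's construction.

\begin{lemma}\label{lem:surf}
The positions $(z_1,z_2)$ of the first two markings identify $S_p$ with the
blow-up of $\P^1\times\P^1$ at the points $(p_k,p_k)$, for $k=3,\dots,n$.
\end{lemma}
\begin{proof}
The fiber of $\Mo{n-1}\to\Mo{n-2}$ over $p$ is a line with coordinate $z_2$,
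and $S_p$ is the universal curve over this line. Consider the trivial family
$\P^1\times\P^1$ over the same line, with the sections $z_1=z_2$ and
$z_1=p_k$. Blowing up the points $(p_k,p_k)$ separates the sections and
yields a family of stable $(n-1)$-pointed curves. Its classifying map agrees
with the inclusion of the line in $\Mo{n-1}$ away from the $p_k$, hence
everywhere.
\end{proof}

Let $h_i$ be the class on $S_p$ of a general curve $z_i=\mathrm{const}$, and
let $e_k$ be the class of the exceptional curve over $(p_k,p_k)$.

\begin{lemma}\label{lem:key}
Let $D=ah_1+bh_2-\sum m_ke_k$ be a nef class on $S_p$ with $a,b>0$ and
$D^2=0$. Then $D=a(h_1+h_2-e_k-e_l)$ for some $k\neq l$.
\end{lemma}
\begin{proof}
By symmetry we may assume $a\le b$. The classes $e_k$ and $h_2-e_k$ are
effective. So is $h_1+h_2-\sum e_k$, the strict transform of the diagonal.
Intersecting them with $D$ gives
$$0\le m_k\le a,\qquad \sum m_k\le a+b.$$
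Since $D^2=0$, we obtain
$$2ab=\sum m_k^2\le a\sum m_k\le a(a+b)\le 2ab.$$
All three inequalities are therefore equalities. The first says that each
$m_k$ is $0$ or $a$. The other two say that $\sum m_k=a+b$ and $a=b$.
\end{proof}

\section{Pencils on $\Mo{n}$}

To pass from the surfaces $S_p$ to the whole space we need a standard
rigidity property of products.

\begin{lemma}\label{lem:prod}
Let $Y$ be an irreducible projective variety, and let $G:Y\times\P^1\to\P^1$
be a morphism that is non constant on some line $\{y\}\times\P^1$. Then
$G(y,t)$ is independent of $y$.
\end{lemma}
\begin{proof}
The degree $\beta$ of $G$ on $\{y\}\times\P^1$ does not depend on $y$, and
it is positive. Let $C$ be the normalization of an irreducible curve in $Y$,
and let $\alpha$ be the degree of $G$ on $C\times\{t\}$. The pullback of
$\O(1)$ to $C\times\P^1$ has bidegree $(\alpha,\beta)$ and square zero. Thus
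$2\alpha\beta=0$, and $\alpha=0$. So $G$ contracts every curve in
$Y\times\{t\}$, and is constant on $Y\times\{t\}$.
\end{proof}

\begin{theorem}\label{thm:pencil}
Let $f:\Mo{n}\to\P^1$ be a non constant morphism. Then $f=g\circ\lambda$ for
a cross-ratio $\lambda$ and a morphism $g:\P^1\to\P^1$.
\end{theorem}
\begin{proof}
The case $n=4$ is trivial, so let $n\geq5$. Put $L=f^*\O(1)$, and let
$d_i\geq0$ be the degree of $L$ on the fibers of $\phi_i$. View $f$ as a
$\PGL_2$-invariant function of $z_1,\dots,z_n$. If $d_i=0$, then $f$ does
not depend on $z_i$. An invariant function of a single variable is constant,
so after renumbering we have $d_1,d_2>0$.

Let $p\in M_{0,n-2}$. The class $L_{|S_p}$ is nef and has square zero,
because it is pulled back from a point of $\P^1$. General curves in the
classes $h_2$ and $h_1$ are fibers of $\phi_1$ and $\phi_2$ respectively.
Hence Lemma \ref{lem:key} applies with $(a,b)=(d_1,d_2)$ and gives a pair
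$\{k,l\}$. There are finitely many pairs, so one of them, say $\{3,4\}$,
occurs for all $p$ in a Zariski dense subset $U\subset M_{0,n-2}$. That is,
\begin{equation}\label{eq:class}
L_{|S_p}=d_1(h_1+h_2-e_3-e_4)\qquad\text{for }p\in U.
\end{equation}
Put $\lambda=[1,2,3,4]$ and
$$\rho=(\pi,\lambda):\Mo{n}\longrightarrow\Mo{n-2}\times\P^1.$$

We claim that $f$ is constant on $\rho^{-1}(p,t)$ whenever $p\in U$ and
$t\neq0,1,\infty$. Choose the coordinate so that $p_3=\infty$ and $p_4=0$.
Then $\lambda=z_2/z_1$ on $S_p$. The curves $z_2=tz_1$ form a pencil of
bidegree $(1,1)$ with the two simple base points $(p_3,p_3)$ and
$(p_4,p_4)$. For $t\neq0,1,\infty$ such a curve is irreducible and meets the
diagonal nowhere else. Its strict transform $\rho^{-1}(p,t)$ is therefore an
irreducible curve of class $h_1+h_2-e_3-e_4$. By \eqref{eq:class}, $L$ has
degree zero on it. This proves the claim.

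Next, $\rho$ has a section. Indeed, on the divisor
$$E_{\{1,2,3\}}\cong\Mo{\{\bullet,4,\dots,n\}}\times\Mo{\{1,2,3,\bullet\}}$$
the map $\pi$ is the first projection, with $\bullet$ renamed $3$, and
$\lambda$ is the second projection, with $\bullet$ renamed $4$. So $\rho$
restricts to an isomorphism on this divisor. Let $s$ be its inverse and put
$G=f\circ s$.

The points $x$ and $s(\rho(x))$ lie in the same fiber of $\rho$. By the
claim, $f(x)=G(\rho(x))$ for all $x\in M_{0,n}\cap\pi^{-1}(U)$. This set is
dense, since $\pi$ is flat and hence open. Therefore $f=G\circ\rho$
everywhere. As $f$ is non constant on $S_p$, the map $G$ is non constant on
$\{p\}\times\P^1$. By Lemma \ref{lem:prod} we have $G(y,t)=g(t)$ for some
morphism $g$, and so $f=g\circ\lambda$.
\end{proof}

The next statement completes the proof of Theorem \ref{B}.

\begin{corollary}\label{cor:conn}
If moreover $f$ has connected fibers, then $g$ is an automorphism.
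\end{corollary}
\begin{proof}
Each finite set $g^{-1}(t)=\lambda(f^{-1}(t))$ is connected, so $g$ has
degree one.
\end{proof}

\section{Fibrations over $\Mo{r}$ and automorphisms}

We now recover a morphism to $\Mo{r}$ from its effect on cross-ratios. Note
that surjective morphisms of projective varieties with connected fibers are
closed under composition.

\begin{lemma}\label{lem:pull}
Let $f:\Mo{n}\to\Mo{r}$ be dominant with connected fibers, where $r\geq5$.
If $\mu$ is a cross-ratio on $\Mo{r}$, then $\mu\circ f$ is a cross-ratio on
$\Mo{n}$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:conn} we have $\mu\circ f=g\circ\lambda$, with
$\lambda$ a cross-ratio and $g\in\PGL_2$. Let $t\in\{0,1,\infty\}$. The
morphism $f$ maps $\lambda^{-1}(g^{-1}(t))$ onto $\mu^{-1}(t)$, which is
reducible by Lemma \ref{lem:red}. So $\lambda^{-1}(g^{-1}(t))$ is reducible,
and the same lemma gives $g^{-1}(t)\in\{0,1,\infty\}$. Hence $g\in\Gamma$,
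and we conclude by (C3).
\end{proof}

\begin{theorem}\label{thm:forg}
For $r\geq4$, every dominant morphism $f:\Mo{n}\to\Mo{r}$ with connected
fibers is forgetful.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:conn} we may assume $r\geq5$. For $j=4,\dots,r$ let
$u_j$ be the pullback by $f$ of the coordinate $[1,2,3,j]$ of $M_{0,r}$. By
Lemma \ref{lem:pull} and (C2), the $u_j$ are cross-ratios, and so are the
quotients $u_j/u_k$ for $j\neq k$. Let $T_j$ be the support of $u_j$.

Since $f$ is dominant, the $u_j$ are algebraically independent. As
$\dim M_{0,4}=1$ and $\dim M_{0,5}=2$, the sets $T_j$ are distinct, and no
three of them lie in a set of five indices.

Any two of the $T_j$ share exactly three indices. Indeed, a cross-ratio
involves exactly four of the irreducible polynomials $z_i-z_l$, taken up to
sign. If $u_j$ and $u_k$ had at most one of these in common, then $u_j/u_k$
would involve at least six. So they have two in common, and two distinct
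differences involve at least three indices.

It follows that every $T_j$ contains the triple $T_4\cap T_5$. Otherwise
$T_j\cap T_4$ and $T_j\cap T_5$ would be two different triples in $T_j$.
Their union would be $T_j$, and $T_4,T_5,T_j$ would all lie in the five
element set $T_4\cup T_5$.

We may thus renumber the markings of $\Mo{n}$ so that $T_j=\{1,2,3,j\}$ for
all $j$. By (C3) we have $u_j=\gamma_j(x_j)$ with $\gamma_j\in\Gamma$, and
after permuting $1,2,3$ we may assume $u_4=x_4$. Suppose that
$\gamma_j\neq\mathrm{id}$ for some $j>4$, and choose $t\neq0,1,\infty$ with
$\gamma_j(t)\neq t$. By (C1) there is a point of $M_{0,n}$ with $x_j=t$ and
$x_4=\gamma_j(t)$. At this point the cross-ratio $u_j/u_4$ equals $1$,
contradicting (C1).

Hence $u_j=x_j$ for all $j$. So $f$ agrees with the map forgetting
$r+1,\dots,n$ on a dense open set, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
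Each component of the morphism is dominant with connected fibers, so Theorem
\ref{thm:forg} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{thm:forg} with $r=n\geq5$ says that every automorphism is a
relabelling. A relabelling that acts trivially fixes every cross-ratio. It
therefore preserves every set of four indices, since the support of a
cross-ratio is the set of variables on which it depends. For $n\geq5$ each
singleton is an intersection of such sets, so the relabelling is the
identity.
\end{proof}

\begin{remark}\label{rem:char}
Characteristic zero was used only in Corollary \ref{cor:conn}. Over an
arbitrary algebraically closed field, read ``dominant with connected
fibers'' as $f_*\O=\O$. This condition holds for isomorphisms, forgetful
maps and the projections of a product of spaces $\Mo{r_i}$, and it is closed
under composition. In Corollary \ref{cor:conn} it gives
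$g_*\O=g_*\lambda_*\O=\O$, so again $g$ has degree one. All the other
arguments are unchanged. Since relabellings are defined over the prime
field, Theorem \ref{C} follows over any field by extending scalars.
\end{remark}

\end{document}
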